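\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}[1]{\lambda^{(#1)}}

\title{Smooth Nested Hilbert and Quot Schemes of Projective Space}
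\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which nested Hilbert schemes of projective space are smooth, for chains of any length, arbitrary Hilbert polynomials, and any characteristic. This answers a question of Skjelnes and Smith. The same argument classifies the smooth nested Quot schemes of every split vector bundle on $\PP^n$, for $n\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

Nested Hilbert schemes parametrize chains $X_1\subset\dots\subset X_k$ of closed subschemes with prescribed Hilbert polynomials. They include universal families and the incidence correspondences through which one Hilbert scheme is compared with another. Cheah \cite{Che} found the smooth ones when all $X_i$ are finite, and Monavari--Ricolfi \cite{MR} extended this to finite quotients of vector bundles. Skjelnes--Smith \cite{SS} treated the case $k=1$ in $\PP^n$, and asked in their overview for extensions to Quot schemes and to nested Hilbert schemes. The first extension was recently obtained by Skjelnes--Smith--Stillman \cite{SSS} for trivial bundles and by Ramkumar \cite{Ram} for split bundles. Here we obtain the second, together with a common generalization of the two.

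The Hilbert polynomial of a closed subscheme $X\ne\PP^n$ equals $p_\lambda(t):=\sum_j\binom{t+\lambda_j-j}{\lambda_j-1}$, for a unique partition $\lambda$ with parts at most $n$. We order partitions lexicographically, a proper initial segment counting as smaller. We write $\ell(\lambda)$ for the number of parts, and call $\lambda$ \emph{\bfseries pointed} if it has a part equal to $1$. For $\alpha\neq\varnothing$ and $e\ge0$, let $\alpha^{[e]}$ be $\alpha$ with its first $\min(e,\ell(\alpha)-1)$ parts deleted.

Nonempty nested Hilbert schemes correspond to chains $\varnothing<\la1<\dots<\la k$. Put $\la{k+1}:=(n+1)$. For each $1\le i\le k$, there is a unique way to write
\begin{equation}\label{eq:step}
\la i=(\pi,\alpha),\qquad \la{i+1}=(\pi,m^d,\beta),
\end{equation}
with $d\ge1$ and all parts of $\alpha$ and $\beta$ less than $m$. Set $n_i:=m-1$ if $d=1$, and $n_i:=m$ otherwise. Write $\la i=(\sigma,\rho)$, where $\rho$ consists of the parts less than $n_i$, and let $q$ be the number of indices $1\le h<i$ with $\la h>\sigma$. Call $\rho$ \emph{\bfseries small} if $n_i=2$, if $\rho=(1^3)$, or if $\rho=(s^c,1)$ with $s\ge2$. The classification reads as follows.

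\begin{theorem}\label{thm:main}
The scheme $\Hilb^{\la1,\dots,\la k}(\PP^n)$ is smooth if and only if, for every $1\le i\le k$, one of the following conditions holds:
\begin{enumerate}
\item $\alpha=\varnothing$;
\item $\alpha$ is nonempty and unpointed, and $\beta<\alpha^{[d]}$;
\item $\alpha$ is pointed, $\beta=\varnothing$, either $d=1$ or $d\ge\ell(\alpha)-1$, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\ell(\rho)\le2$,
\item $q=0$, $\rho$ is small, and $\rho\ne(2,2,1),(2,2,2,1)$,
\item $q=1$, $\rho$ is small, and $\la i=(\la{i-1},1)$.
\end{enumerate}
\end{enumerate}
When it is smooth, it is irreducible.
\end{theorem}

Roughly, after the common part $\pi$ is removed, $X_i$ must lie in the union of a degree $d$ hypersurface in $\PP^m$ and a residual scheme with partition $\beta$. The inequality in (ii) says that the residual scheme is too small to absorb any piece of $X_i$. Condition (iii) controls the isolated and embedded points of $X_i$, which move in a linear space of dimension $n_i$.

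Smoothness of a chain neither implies nor follows from smoothness of the individual Hilbert schemes, and even the lexicographic flag can be singular; see Example~\ref{eg:one}. We therefore shorten the chain by a sequence of reductions, each of which either produces a product or a bundle, or exhibits a singularity. Both the cohomology vanishing and the inequality in (ii) come from Macaulay's theorem. Since that theorem holds for modules, the proof applies to split bundles, and Theorem~\ref{thm:main} is the rank one case of Theorem~\ref{thm:quot}. The known results for $k=1$ enter only through Theorem~\ref{thm:known}.

\subsection*{Conventions}
The field $\kk$ is algebraically closed, of any characteristic, and $S:=\kk[x_0,\dots,x_n]$. We fix $a_1\le\dots\le a_r$ and set $E:=\bigoplus_jSv_j$, with $\deg v_j=a_j$. Its sheaf on $\PP^n$ is $\cE=\bigoplus_j\cO(-a_j)$. The partition $\lambda^\circ$ is obtained from $\lambda$ by deleting all parts equal to $1$, and $\lambda^-$ by deleting one such part.

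\section{Background}

This section collects the facts that we need about lexicographic modules and Quot schemes.

\subsection{Lexicographic Submodules}
Order the monomials of $E$ by declaring $x^uv_i\succ x^wv_j$ if $i<j$, or if $i=j$ and $x^u$ is lexicographically larger than $x^w$. A submodule is \emph{\bfseries lexicographic} if each graded piece is spanned by its largest possible monomials.

\begin{theorem}\label{thm:mac}
Every graded submodule of $E$ has the Hilbert function of a unique lexicographic submodule.
\end{theorem}
\begin{proof}
See \cite{Mac}, \cite[Corollary~6]{Hul}, and \cite[Proposition~2]{Par}.
\end{proof}

The nonzero saturated lexicographic ideals are given by $L(\varnothing):=S$ and
\begin{equation}\label{eq:lex}
L(\lambda):=\langle x_0,\dots,x_{i-1}\rangle+x_i\,L(\lambda_2,\lambda_3,\dots),\qquad i=n-\lambda_1,
\end{equation}
and $S/L(\lambda)$ has Hilbert polynomial $p_\lambda$. Hence the nonzero saturated lexicographic submodules are
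\[
L(\tau):=Sv_1\oplus\dots\oplus Sv_{\kappa-1}\oplus L(\lambda)v_\kappa,
\]
indexed by the \emph{\bfseries types} $\tau=(\kappa,\lambda)$ with $1\le\kappa\le r$. Let $\cL(\tau)$ be the associated sheaf. Write $(\kappa,\lambda)<(\kappa',\lambda')$ if $\kappa>\kappa'$, or if $\kappa=\kappa'$ and $\lambda<\lambda'$. Then $\tau<\tau'$ exactly when $\cL(\tau)\supsetneq\cL(\tau')$. A type is pointed if its partition is, and in that case its immediate predecessor is $(\kappa,\lambda^-)$.

By Theorem~\ref{thm:mac}, a nonzero subsheaf $\cK\subseteq\cE$ has the Hilbert polynomial of a unique $\cL(\tau)$. We call $\tau$ the type of $\cK$. The same theorem gives
\begin{equation}\label{eq:bound}
h^0(\cK(j))\le\dim L(\tau)_j\qquad\text{for all }j.
\end{equation}
If $\lambda$ has $c$ parts equal to $1$, then \eqref{eq:lex} yields
\begin{equation}\label{eq:ones}
L(\kappa,\lambda^\circ)/L(\kappa,\lambda)\cong\bigl(\kk[x_{n-1},x_n]/\langle x_{n-1}^c\rangle\bigr)\bigl(-a_\kappa-\ell(\lambda^\circ)\bigr).
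\end{equation}
In particular, when $c>0$, the modules $L(\kappa,\lambda^-)$ and $L(\kappa,\lambda)$ agree in degrees less than $a_\kappa+\ell(\lambda)-1$.

Fix distinct nonzero scalars $\theta_0,\theta_1,\dots$. The \emph{\bfseries distraction} $D(\lambda)$ is obtained by replacing each power $x_i^b$ in the generators of $L(\lambda)$ with $\prod_{h<b}(x_i-\theta_hx_n)$. It is a radical ideal with the same Hilbert function as $L(\lambda)$, and the operation preserves inclusions \cite[\S4]{Har}. Applying it to the last summand of $L(\tau)$ gives the distraction of $L(\tau)$.

\subsection{Nested Quot Schemes}
Put $\tau_0:=(r,\varnothing)$ and $\cK_0:=\cE$. For a chain $\tau_0<\tau_1<\dots<\tau_k$ of types $\tau_i=(\kappa_i,\la i)$, let $Q(\tau_1,\dots,\tau_k)$ be the projective scheme of flags $\cE\supset\cK_1\supset\dots\supset\cK_k$, where $\cK_i$ has type $\tau_i$; see \cite[\S2.A.1]{HL}. For $r=1$, this is the nested Hilbert scheme. Repeated types are omitted whenever they arise, and the empty chain gives a point.

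A point of $\PP(\cG)$ is a surjection $\xi\colon\cG\to\kk(P)$ up to scalars, or equivalently a subsheaf of colength one. If $\cG$ is a nonzero torsion-free sheaf on $\PP^n$, then $\PP(\cG)\to\PP^n$ is proper and surjective with connected fibres. Iterating, we see that the flags in $\cG$ with prescribed finite colengths form a connected scheme.

\begin{lemma}\label{lem:vanish}
Let $\cF\to\cG$ be a map of coherent sheaves on $\PP^n\times T$, with $\cG$ flat over $T$. Its vanishing defines a closed subscheme of $T$, which contains a neighbourhood of every point $t$ with $\Hom(\cF_t,\cG_t)=0$.
\end{lemma}
\begin{proof}
By \cite[(1.1)]{AK}, there is a coherent sheaf $\mathcal H$ on $T$ such that $\Hom(\cF_{T'},\cG_{T'})=\Hom(\mathcal H_{T'},\cO_{T'})$ for every $T'\to T$. Apply Nakayama's lemma to $\mathcal H$.
\end{proof}

\begin{lemma}\label{lem:open}
Let $C$ be a closed subscheme of a finite type scheme $Q$.
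\begin{enumerate}
\item If $Q$ is smooth and each connected component of $C$ has a point near which $C=Q$, then $C$ is open in $Q$.
\item If $T_zC=T_zQ$, but $C\ne Q$ in every neighbourhood of $z$, then $C$ is singular at $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), the connected components of $Q$ are integral. In (ii), smoothness of $C$ would give $\dim_zQ\ge\dim T_zQ$, so $Q$ would be smooth of the same dimension as $C$ at $z$.
\end{proof}

\subsection{Chains of Length One}
A type $(\kappa,(n^c,1))$ is \emph{\bfseries exceptional} if $\kappa\ge2$, $n=2$, and $1\le c\le2+a_{\kappa-1}-a_\kappa$.

\begin{theorem}\label{thm:known}
Let $n\ge2$.
\begin{enumerate}
\item Let $\lambda$ be pointed with no part equal to $n$. Then $\Hilb^\lambda(\PP^n)$ is smooth if and only if $n=2$, or $\lambda=(1^c)$ with $c\le3$, or $\lambda=(s^c,1)$ with $s\ge2$ and $\lambda\neq(2,2,1),(2,2,2,1)$. It is then irreducible.
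\item If $\kappa\ge2$, $c\ge0$, and $\tau=(\kappa,(n^c,1))$ is not exceptional, then $Q(\tau)$ is smooth and irreducible.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is \cite[Theorem~A]{SS}, combined with the connectedness of Hilbert schemes \cite{Har}. Part (ii) is contained in \cite[Theorem~E]{Ram} and the sentence following it. For trivial $\cE$, see \cite[Theorem~1.1]{SSS}.
\end{proof}

\section{Subsheaves of Split Bundles}

In this section and the next, we assume $n\ge2$.

The first lemma compares a sheaf with the cone over a hyperplane section. This device goes back to Reeves \cite{Ree}, and appears for Borel-fixed ideals in all characteristics in \cite[Lemma~3.4]{Sta2}. The unpointed case is closely related to the uniqueness of Borel-fixed points in \cite{Sta1,SSS}, and the pointed case is a form of Gotzmann's regularity theorem \cite{Got}.

\begin{lemma}\label{lem:cohom}
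Let $\cK$ have type $\tau=(\kappa,\lambda)$. If $\lambda$ is unpointed or $j\ge a_\kappa+\ell(\lambda)-1$, then $H^1(\cK(j))=0$ and $h^0(\cK(j))=\dim L(\tau)_j$. In particular, if $\lambda$ is unpointed, then $\cE/\cK$ has no nonzero subsheaf of finite length.
\end{lemma}
\begin{proof}
Set $L^\circ:=L(\kappa,\lambda^\circ)$, and let $H$ be a general hyperplane, so that $\cK|_H\subseteq\cE|_H$. The generators of $L^\circ$ involve neither $x_{n-1}$ nor $x_n$. Thus $L^\circ/x_nL^\circ$ is a saturated lexicographic module over $\kk[x_0,\dots,x_{n-1}]$, and by \eqref{eq:ones} it has the Hilbert polynomial of $\cK|_H$. Applying \eqref{eq:bound} on $H$ gives
\[
h^0(\cK(j+1))-h^0(\cK(j))\le h^0(\cK|_H(j+1))\le\dim L^\circ_{j+1}-\dim L^\circ_j .
\]
So $f(j):=\dim L^\circ_j-h^0(\cK(j))$ is nondecreasing. Its eventual value is the number $c$ of parts of $\lambda$ equal to $1$.

For $j$ in the stated range, \eqref{eq:bound} and \eqref{eq:ones} give $f(j)\ge c$. Hence $f(j)=c$, which computes $h^0(\cK(j))$, and both displayed inequalities are equalities. It follows that $H^1(\cK(j))\to H^1(\cK(j+1))$ is injective throughout the range, so these groups are zero by Serre vanishing. In the unpointed case, we conclude that $H^0((\cE/\cK)(j))=0$ for $j\ll0$.
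\end{proof}

For $j$ as in Lemma~\ref{lem:cohom}, the spaces $H^0(\cK(j))$ form a vector bundle in any flat family, compatibly with base change.

\begin{lemma}\label{lem:cyclic}
Let $\tau=(\kappa,\lambda)$ be unpointed, let $L:=L(\tau)$, and let $j=a_\kappa+e$.
\begin{enumerate}
\item If $\lambda\ne\varnothing$ and $e\ge0$, then the largest monomial $u\in E_j\setminus L$ satisfies $(L:u)=L(\lambda^{[e]})$.
\item Let $\cK$ have type $\tau$, and let $W\subsetneq\PP^n$ have Hilbert polynomial $p_\nu$. If $\Hom(\cO_W(-j),\cE/\cK)\ne0$, then $\lambda\ne\varnothing$, $e\ge0$, and $\nu\ge\lambda^{[e]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $u=wv_\kappa$, where $w$ is the largest monomial of degree $e$ outside $L(\lambda)$. The claim is clear if $e=0$, and also if $\ell(\lambda)=1$, since $L(\lambda)$ is then prime. Otherwise, \eqref{eq:lex} shows that $w=x_iw'$, where $w'$ is the largest monomial of degree $e-1$ outside $(L(\lambda):x_i)=L(\lambda_2,\lambda_3,\dots)$. Now use induction on $e$.

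(ii) By Lemma~\ref{lem:cohom}, the module $K:=H^0_*(\cK)$ has the Hilbert function of $L$, and a nonzero map is given by some $F\in E_j\setminus K$ with $I_WF\subseteq K$. Thus $E_j\ne L_j$. This forces $e\ge0$, and there is a largest monomial $u\in E_j\setminus L$. The lexicographic module with the Hilbert function of $K+SF$ contains both $L$ and $u$. Hence, for all $t$,
\[
\dim(S/I_W)_t\ge\dim\bigl((K+SF)/K\bigr)_{t+j}\ge\dim\bigl(S/(L:u)\bigr)_t .
\]
If $\lambda=\varnothing$, then $(L:u)=0$, contradicting $W\neq\PP^n$. So (i) applies and gives $\nu\ge\lambda^{[e]}$.
\end{proof}

Next we detach the divisorial part of a rank one subsheaf. For ideals this is due to Fogarty \cite[Theorem~1.4]{Fog}; see also \cite[Lemma~6.13]{Kol} and \cite{SSS,Ram}. We write $|V|$ for the space of lines in $V$.

\begin{lemma}\label{lem:divisor}
Let $\tau_1=(1,(n^d,\nu))$, where $\nu$ has no part equal to $n$, and let $\nu^{(h)}$ be $\la h$ with its first $d$ parts deleted. Setting $\cK_h=\cI_{W_h}F$ defines an isomorphism
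\[
|E_{a_1+d}|\times\Hilb^{\nu^{(1)},\dots,\nu^{(k)}}(\PP^n)\cong Q(\tau_1,\dots,\tau_k).
\]
\end{lemma}
\begin{proof}
In a flat family, $\cK_1$ is a perfect complex, so it has a determinant line bundle $\cM$. This agrees with $\cK_1$ away from a closed set having codimension at least two in every fibre. Maps to locally free sheaves extend uniquely across such a set, so we obtain $\cK_1\to\cM\to\cE$, compatibly with base change. These maps are injective on fibres, so they have flat cokernels. The map $\cM\to\cE$ determines $[F]$, and the subsheaves $\cK_h\subseteq\cM$ determine the $W_h$.
\end{proof}

The last lemma detaches points. For $k=1$, the closed immersion below is the residual Quot scheme of \cite[Theorem~D]{Ram}.

\begin{lemma}\label{lem:insert}
Let $\tau^*\geq\tau_{t-1}$ be obtained from $\tau_t$ by deleting parts equal to $1$. Let $N$ parametrize flags in $Q:=Q(\tau_1,\dots,\tau_k)$ together with a sheaf $\cK_{t-1}\supseteq\cG\supseteq\cK_t$ of type $\tau^*$.
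\begin{enumerate}
\item The map $N\to Q$ is \'etale at any flag such that $\cK_{t-1}/\cG$ is zero or has depth at least two at each point in the support of $\cG/\cK_t$.
\item If $\tau^*$ is unpointed, then $N\to Q$ is a closed immersion.
\end{enumerate}
\end{lemma}
\begin{proof}
The scheme $N$ is a relative Quot scheme of $\cK_{t-1}/\cK_t$ over $Q$. Its relative tangent and obstruction spaces are $\Ext^i(\cG/\cK_t,\cK_{t-1}/\cG)$, for $i=0,1$ \cite[\S2.2]{HL}. As $\cG/\cK_t$ has finite length, both vanish in (i). In (ii), Lemma~\ref{lem:cohom} shows that the first vanishes, and that $\cG/\cK_t$ is the largest finite length subsheaf of $\cE/\cK_t$. So $N\to Q$ is proper, unramified, and injective.
\end{proof}

\section{Reducing Chains}

Let $Q:=Q(\tau_1,\dots,\tau_k)$. Set $\delta:=(1,\varnothing)$ if $r\ge2$, and $\delta:=(1,(n))$ if $r=1$. This is the smallest type of a proper invertible subsheaf of $\cE$. We first consider chains that reach $\delta$, and then pointed chains that stay below it.

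\subsection{Chains Reaching a Line Bundle}
Suppose $\tau_k\ge\delta$, and let $i$ be the least index with $\tau_i\ge\delta$. Write $\tau_i=(1,(n^d,\nu))$, where $\nu$ has no part equal to $n$. Put $\tau_{i-1}=(\kappa,\lambda)$ and $e:=d+a_1-a_\kappa$.

\begin{proposition}\label{prop:split}
Suppose that $\nu=\varnothing$, or $\lambda=\varnothing$, or $\lambda$ is nonempty and unpointed with $e<0$ or $\nu<\lambda^{[e]}$. Then
\[
Q\cong Q\bigl(\tau_1,\dots,\tau_{i-1},(1,(n^d))\bigr)\times\Hilb^{\nu^{(i)},\dots,\nu^{(k)}}(\PP^n),
\]
where $\nu^{(h)}$ is $\la h$ with its first $d$ parts deleted. In all other cases, $Q$ is singular.
\end{proposition}
\begin{proof}
Write $\cK_h=\cI_{W_h}F$ for $h\ge i$, as in Lemma~\ref{lem:divisor}. The product is the closed subscheme $C\subseteq Q$ where the map
\[
F\colon\cO_{W_i}(-a_1-d)\to\cE/\cK_{i-1}
\]
vanishes. Under the stated hypotheses, either $W_i$ is empty or Lemma~\ref{lem:cyclic}(ii) shows that every such map is zero on each fibre. So $C=Q$ by Lemma~\ref{lem:vanish}.

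Suppose the hypotheses fail and $Q$ is smooth. Starting from any point of $C$, move the flag $W_\bullet$ by a general element of $\mathrm{GL}_{n+1}$. Then $W_i$ contains no associated point of $\cE/\cK_{i-1}$, and so $C=Q$ near the new point, by Lemma~\ref{lem:vanish}. Thus $C$ is open, by Lemma~\ref{lem:open}(i). For a contradiction, we give a connected family that meets $C$ without lying in it.

First let $\lambda$ be unpointed, so that $\lambda\ne\varnothing$, $e\ge0$, and $\nu\ge\lambda^{[e]}$. Take $\cK_1,\dots,\cK_{i-1}$ and $W_\bullet$ lexicographic. Let $u$ be as in Lemma~\ref{lem:cyclic}(i), and put $F:=x_0^dv_1+su$ for $s\in\kk$. We have $x_0^dv_1\in L(\tau_{i-1})$ and $L(\nu)u\subseteq L(\tau_{i-1})$. So this defines a family in $Q$, which lies in $C$ only at $s=0$.

Now let $\lambda$ be pointed, so that $\nu\ne\varnothing$. Take $\cK_1,\dots,\cK_{i-2}$ and $W_\bullet$ lexicographic. Put $\cG:=\cL(\kappa,\lambda^-)$ and $F:=x_0^dv_1$, and fix $w\in W_i$. Consider the irreducible variety of pairs $(g,\xi)$, where $g\in\mathrm{GL}_{n+1}$, the sheaf $\cG$ is free at $gw$, and $\xi\colon\cG\to\kk(gw)$ is surjective. Since $F$ is a section of $\cG$, we have $\cI_{gW_i}F\subseteq\ker\xi$. So $\cK_{i-1}:=\ker\xi$ and $\cK_h:=\cI_{gW_h}F$ define a family in $Q$.

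A member lies in $C$ exactly when $\xi(F)=0$, which fails for a general pair. If $r\ge2$, then $\kappa\ge2$, and some $\xi$ kills $F$. If $r=1$, then $d\ge1$, and we can take $gw$ to be a general point of $V(x_0)$.
\end{proof}

It remains to study the first factor. For a chain with $\tau_k<\delta$, we define a \emph{\bfseries lowered} scheme $Q^\downarrow(\tau_1,\dots,\tau_k)$. If $r\ge2$, replace $\cE$ with $\cE/\cO(-a_1)$ and each $\kappa_h$ with $\kappa_h-1$. If $r=1$, replace $\PP^n$ with $\PP^{n-1}$. The partitions are unchanged in both cases.

\begin{proposition}\label{prop:line}
Suppose $i=k\ge2$ and $\nu=\varnothing$.
\begin{enumerate}
\item If $\lambda$ is unpointed or $e\ge\ell(\lambda)-1$, then $Q$ is a projective bundle over $Q(\tau_1,\dots,\tau_{k-1})$.
\item If $\tau_k=\delta$, then $Q$ is a locally trivial fibration over a projective space, with fibre $Q^\downarrow(\tau_1,\dots,\tau_{k-1})$.
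\item If $\tau_k>\delta$, $\lambda$ is pointed, and $e<\ell(\lambda)-1$, then $Q$ is singular.
\end{enumerate}
\end{proposition}
\begin{proof}
The last member of a flag is a line $[F]$ in $H^0(\cK_{k-1}(a_1+d))$, and this space is nonzero at the lexicographic flag. So (i) follows from Lemma~\ref{lem:cohom}. In (ii), $[F]$ ranges over $|E_{a_1}|$ if $r\ge2$, and over the space of hyperplanes if $r=1$. The projection to this space is equivariant for the transitive action of a general linear group, and its fibre is as claimed.

For (iii), choose $\cK_1,\dots,\cK_{k-1}$ as follows. Members of rank greater than $\kappa$ are lexicographic, and members of rank $\kappa$ are distractions. Let $\cG$ be the distraction of $\cL(\kappa,\lambda^-)$, and write $\cK:=\cK_{k-1}$. By \eqref{eq:ones},
\begin{equation}\label{eq:same}
H^0(\cG(a_1+d))=H^0(\cK(a_1+d)).
\end{equation}

The quotient $\cG/\cK$ has length one. Since distractions are radical, it is supported at an isolated point $P$ of $V(D(\lambda))$ lying outside $V(D(\lambda^-))$. Also $P\ne[0:\dots:0:1]$, which is the only possible closed associated point of a lexicographic subscheme. Thus $\cG$ is free at $P$, and $\cK_{k-2}/\cG$ is zero or has depth at least two there.

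Let $\lambda$ have $c$ parts equal to $n$, and put $y:=x_0-\theta_cx_n$. Then $D(\lambda)=fJ$, for a form $f$ and an ideal $J$ containing $y$. Up to a shift, $H^1_*(\cK)$ is a quotient of $H^0_*(\cO_{V(J)})$, so it is annihilated by $y$. Put $F:=y^dv_1$. We claim that $F\in y\,H^0_*(\cK)$. Indeed, if $r\ge2$, then $d\ge1$ and $\kappa\geq2$. If $r=1$, then $d\ge2$ and $y\in D(\lambda)$. In particular, $F$ completes our flag to a point of $Q$.

Let $N$ be the scheme of flags with a sheaf of type $(\kappa,\lambda^-)$ inserted, and let $z\in N$ be the flag just constructed. By Lemma~\ref{lem:insert}(i), it suffices to prove that $N$ is singular at $z$. Let $N'\supseteq N$ be defined in the same way, except that $\cK_k$ is only required to lie in $\cG$. Moving $\cK$ in $\PP(\cG)$ shows that $N\ne N'$ near $z$.

Consider a first-order deformation of $z$ in $N'$, with members $\widetilde\cG$, $\widetilde\cK$, and $\widetilde F$. The connecting map $H^0_*(\cK)\to H^1_*(\cK)$ of the extension $\widetilde\cK$ is $S$-linear, so it kills $F$. Hence $F$ lifts to a section $F'$ of $\widetilde\cK$. The difference $\widetilde F-F'$ lies in $\varepsilon H^0(\cG(a_1+d))$, so \eqref{eq:same} shows that $\widetilde F$ is a section of $\widetilde\cK$. Therefore $T_zN=T_zN'$, and Lemma~\ref{lem:open}(ii) applies.
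\end{proof}

\subsection{Chains Ending in Points}
We begin with a local computation. Superscripts on $\Quot$ denote colengths.

\begin{lemma}\label{lem:two}
Let $\cF$ be either $\cO^\kappa$ with $\kappa\ge2$, or the ideal sheaf of a linear space of codimension $b\ge2$, in which case we set $\kappa=1$. Let $P$ be a point, lying on the linear space in the second case. Both $\Quot^2(\cF)$ and $\Quot^{1,2}(\cF)$ have a point supported at $P$ whose tangent space has dimension greater than $2(n+\kappa-1)$.
\end{lemma}
\begin{proof}
Form $\cF\supset\cF_1\supset\cF_2$ by multiplying one, and then two, of the standard generators of $\cF_P$ by $\mm_P$. At $P$, the sheaf $\cF_1$ needs $g_1=n+\kappa-1$ generators. The sheaf $\cF_2$ needs $g_2=\kappa+2n-2$ generators in the first case, and $g_2=2n-b+1$ in the second. So $g_2>g_1$.

The first tangent space is $\Hom(\cF_2,\kk(P)^2)$, of dimension $2g_2$. The second is the kernel of a map
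\[
\Hom(\cF_1,\kk(P))\oplus\Hom(\cF_2,\kk(P)^2)\to\Hom(\cF_2,\kk(P)),
\]
so it has dimension at least $g_1+g_2$.
\end{proof}

The following statement is due to Cheah \cite{Che} over $\mathbb C$. We include a proof that is valid in all characteristics.

\begin{proposition}\label{prop:cheah}
Let $k\ge2$. The nested Hilbert scheme of finite subschemes of lengths $0<j_1<\dots<j_k$ is smooth if and only if $k=2$, $j_2=j_1+1$, and either $n=2$ or $j_2\le3$. It is then irreducible.
\end{proposition}
\begin{proof}
The scheme is connected, and the reduced flags form a smooth open set of dimension $nj_k$. Tangent spaces are additive over the support. If the stated condition fails, then there is a flag that is reduced away from one point, where its distinct nonzero lengths are any prescribed instance of one of the following patterns:
\begin{itemize}
\item $(1,3)$, if some $j_{h+1}-j_h\ge2$;
\item $(1,2,3)$, if $k\ge3$ and all differences equal $1$;
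\item $(3,4)$, in the remaining case, where $n\ge3$.
\end{itemize}
The first two nested Hilbert schemes are locally trivial over $\PP^n$, with fibres $\Quot^2(\mm_P)$ and $\Quot^{1,2}(\mm_P)$. Lemma~\ref{lem:two} gives tangent spaces of dimension greater than $3n$.

For the third, take local coordinates $y_1,\dots,y_n$, and set $I:=\langle y_3,\dots,y_n\rangle+\mm_P^2$ and $J:=\langle y_4,\dots,y_n\rangle+\mm_P^2$. The spaces $\Hom(I,\cO/I)$, $\Hom(J,\cO/J)$, and $\Hom(J,\cO/I)$ have dimensions $3n$, $4n+6$, and $3n+3$. So the tangent space has dimension at least $4n+3$. In each case the original scheme is singular.

Conversely, suppose the condition holds. The scheme is $\PP(\cI)$, for the universal ideal $\cI$ on the smooth variety $\Hilb^{j_1}(\PP^n)\times\PP^n$. If $j_1\le2$, this is the blow-up along the smooth universal family.

Let $n=2$, and consider $J=\ker(\xi\colon I\to\kk(P))$, where $I$ needs $g$ generators at $P$. By the Hilbert--Burch theorem, $\PP(\cI)$ is locally defined by $g-1$ equations in a smooth scheme. Their differentials along the Hilbert scheme give the map
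\[
\Ext^1(I,I)\to\Ext^1(I,\kk(P))\cong\kk^{g-1}
\]
induced by $\xi$. This is surjective, because $\Ext^2(I,J)\cong\Hom(J,I(-3))^\vee=0$.
\end{proof}

Now suppose that $\tau_k=(\kappa,\mu)<\delta$ is pointed, and that the chain does not consist of finite subschemes. Thus either $\kappa\ge2$, or $r=1$ and $\mu^\circ$ is nonempty with no part equal to $n$. Put $\tau^\circ:=(\kappa,\mu^\circ)$. Let $t\ge1$ be the least index with $\tau_t\ge\tau^\circ$, and set $Q^\circ:=Q(\tau_1,\dots,\tau_{t-1},\tau^\circ)$.

\begin{proposition}\label{prop:point}
The scheme $Q$ is smooth if and only if $Q^\circ$ is smooth, $\tau_{k-1}$ is unpointed, and one of the following holds:
\begin{enumerate}
\item $\kappa\ge2$ and $\mu=(n^c,1)$, with $\tau_{k-1}=\tau^\circ$ if $\tau_k$ is exceptional;
\item $\kappa=1$ and $\mu=(s^c,1)$, where $c=1$, or $k=1$ and $\mu\ne(2,2,1),(2,2,2,1)$, or $k=2$ and $\tau_1=\tau^\circ$.
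\end{enumerate}
In that case, $Q$ is irreducible if $Q^\circ$ is.
\end{proposition}
\begin{proof}
Let $N\subseteq Q$ be the closed subscheme obtained by inserting a sheaf $\cG$ of type $\tau^\circ$, as in Lemma~\ref{lem:insert}(ii). We also write $\cG$ for the last universal sheaf on $Q^\circ\times\PP^n$. Let $j$ be the number of parts of $\mu$ equal to $1$.

The fibres of $N\to Q^\circ$ are connected, and each contains flags for which $\cG/\cK_k$ is supported at $j$ general points. Near such a flag, $N=Q$ by Lemma~\ref{lem:insert}(i), and $N\to Q^\circ$ is smooth of relative dimension $j(n+\kappa-1)$.

Assume that $Q$ is smooth. By Lemma~\ref{lem:open}(i), $N$ is open in $Q$. So $N$ and $Q^\circ$ are smooth, and
\begin{equation}\label{eq:dim}
\dim T_wN=\dim T_zQ^\circ+j(n+\kappa-1)\qquad\text{for all $w\in N$ over $z\in Q^\circ$.}
\end{equation}
\'Etale locally, $N$ is the fibre product over $Q^\circ$ of the schemes describing the separate points in the support of $\cG/\cK_k$. Place $j-1$ of the points generally, and let the remaining one belong only to $\cK_{k-1}/\cK_k$. Then \eqref{eq:dim} gives
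\begin{equation}\label{eq:dim1}
\dim T_\xi\PP(\cG)=\dim T_zQ^\circ+n+\kappa-1\qquad\text{for all $\xi\in\PP(\cG)$ over $z$.}
\end{equation}

\smallskip\noindent\textbf{Step 1: the shape of $\mu^\circ$.}
Let $z$ be the lexicographic flag and $P:=[0:\dots:0:1]$.

Suppose $\kappa\ge2$. By Lemma~\ref{lem:cohom}, the section $v_1$ extends over a neighbourhood of $z$. It splits off locally, so $\cG=\cO\oplus\cG'$ near $(z,P)$. At the projection onto $\cO$, the scheme $\PP(\cG)$ is $\operatorname{Spec}\operatorname{Sym}\cG'$ at its vertex. Its tangent space there has dimension $\dim T_zQ^\circ+n+g$, where $g$ is the number of generators of $\cG'$. By \eqref{eq:dim1}, $g=\kappa-1$. So $\cL(\tau^\circ)$ is free at $P$, which means that $\mu^\circ=(n^c)$ for some $c\geq0$.

Suppose $\kappa=1$, and write $\mu^\circ=(s^c,\nu)$, where $\nu$ has parts less than $s$. We claim that $\nu=\varnothing$, and that $c=1$ or $t=1$. Assume otherwise. Then $\ell(\mu^\circ)\ge2$, and by Lemma~\ref{lem:cohom} the linear forms in $\cG$ form a vector bundle of rank $b:=n-s\geq1$. After a change of coordinates near $z$, the universal flag lies in $\Lambda:=V(x_0,\dots,x_{b-1})\cong\PP^s$. So $\cG=\langle x_0,\dots,x_{b-1}\rangle+\cI$, for an ideal $\cI$ on $Q^\circ\times\Lambda$. Lemma~\ref{lem:divisor}, applied in $\Lambda$, gives $\cI=f\cI_W$, where $f$ restricts to $x_b^c$ over $z$.

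Let $\mm$ be the maximal ideal of $Q^\circ\times\Lambda$ at $(z,P)$. We check that $\cI\subseteq\mm^2$. If $\nu\ne\varnothing$, then $f$ and $\cI_W$ both lie in $\mm$. If $\nu=\varnothing$, then $c,t\ge2$. Let $\cI'\supseteq\cI$ be the ideal in $\Lambda$ of the preceding member, whose partition has $c'<c$ parts equal to $s$. If $c'>0$, then Lemma~\ref{lem:divisor} factors $f$ into two forms restricting to $x_b^{c'}$ and $x_b^{c-c'}$, so $f\in\mm^2$. If $c'=0$, then $x_b$ lifts locally to some $x\in\cI'\subseteq\mm$. By flatness, $f-x^c\in\cI'\cap\mm_z\cO=\mm_z\cI'$, so again $f\in\mm^2$.

Choose minimal generators $f_1,\dots,f_g$ of $\cI$ at $(z,P)$. Let $\xi$ send $x_0$ to $1$, and send $x_1,\dots,x_{b-1},f_1,\dots,f_g$ to $0$. The relations among these generators of $\cG$ are spanned by the Koszul relations involving some $x_h$ and the relations among the $f_h$. They define $\PP(\cG)$ near $\xi$ inside $Q^\circ\times\PP^n\times\mathbb A^{b-1+g}$. Since $\cI\subseteq\mm^2$, the only equations with a linear term are $x_h-x_0u_h$, for $1\le h<b$, where $u_h$ is the coordinate attached to $x_h$. The tangent space thus has dimension $\dim T_zQ^\circ+n+g$. This contradicts \eqref{eq:dim1} and proves the claim.

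\smallskip\noindent\textbf{Step 2: only one point.}
By Step 1, we can choose $z\in Q^\circ$ such that $\cG_z$ is locally free if $\kappa\ge2$, and defines a smooth subvariety of codimension at least two if $\kappa=1$. Take a point $P$, lying on this subvariety in the second case. Formally near $(z,P)$, the family $\cG$ is constant and isomorphic to a sheaf from Lemma~\ref{lem:two}.

Suppose $j\ge2$. Place $j-2$ points generally, and place two at $P$ as in that lemma. Here we use $\Quot^{1,2}$ if $\tau_{k-1}=(\kappa,\mu^-)$, and $\Quot^2$ otherwise. The resulting flag violates \eqref{eq:dim}, so $j=1$. When $\kappa=1$, Step 1 and Theorem~\ref{thm:known}(i) now give condition (ii).

\smallskip\noindent\textbf{Step 3: the preceding type.}
If $\tau_{k-1}=\tau^\circ$, then necessity is proved. So let $\tau_{k-1}<\tau^\circ$. We show that $N$ is not open if $\tau_{k-1}$ is pointed or $\tau_k$ is exceptional.

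Let $\tau_{k-1}$ be pointed, and let $\cF$ be the lexicographic sheaf of the type immediately preceding it. Put $\cG:=\cL(\tau^\circ)$ and
\[
B:=\{(\xi,\eta)\in\PP(\cF)\times\PP(\cG)\mid\ker\eta\subseteq\ker\xi\}.
\]
The fibre of $B$ over $\xi$ is all of $\PP(\cG)$ if $\xi|_\cG=0$, and is one point otherwise. So $B$ is connected. Taking $\cK_{k-1}:=\ker\xi$, $\cK_k:=\ker\eta$, and all earlier members lexicographic, we map $B$ to $Q$. A pair lands in $N$ exactly when $\xi|_\cG=0$. This holds when $\ker\xi=\cL(\tau_{k-1})$, and fails for general $\xi$.

Now let $\tau_{k-1}$ be unpointed and $\tau_k$ exceptional. Put $a:=a_{\kappa-1}$ and $\gamma:=c+a_\kappa-a\in\{1,2\}$. Take $\cK_1,\dots,\cK_{k-1}$ lexicographic. They all contain $\cF:=\cL(\kappa,(2^{c-1}))$, whose last two summands are $\cO(-a)$ and $\cO(1-\gamma-a)$. Fix a line $\Lambda\subset\PP^2$. Every nonzero map
\[
\psi=(\psi_1,\psi_2)\colon\cO_\Lambda(-a-1)\to\cO_\Lambda(-a)\oplus\cO_\Lambda(1-\gamma-a)
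\]
gives a subsheaf $\cK_k:=\ker(\cF\to\operatorname{coker}\psi)$ of type $\tau_k$. These form a connected family in $Q$. If $\psi_2=0$, then the cokernel has a finite length subsheaf, and the flag lies in $N$. If $\psi$ is general, then the cokernel is a line bundle on $\Lambda$. In that case $\cE/\cK_k$ has no nonzero finite length subsheaf, so the flag is not in $N$.

\smallskip\noindent\textbf{Step 4: sufficiency.}
Assume the stated conditions. We first show that $N=Q$, which is clear if $\tau_{k-1}=\tau^\circ$. Otherwise, $Q(\tau_k)$ is smooth and irreducible by Theorem~\ref{thm:known}. The opening argument of this proof, applied to the chain $(\tau_k)$, shows that every family $\cK_k$ lies in a family $\cG$ of type $\tau^\circ$. Since $\tau_{k-1}$ is unpointed, the map $\cG/\cK_k\to\cE/\cK_{k-1}$ vanishes by Lemmas~\ref{lem:vanish} and~\ref{lem:cohom}. Thus $Q=N=\PP(\cG)$ over $Q^\circ\times\PP^n$.

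If $\kappa\ge2$, then $\cG$ is locally free. Indeed, each fibre has a nonzero section in degree $a_1$, by Lemma~\ref{lem:cohom}. This section splits off from $\cE$, and repeating the argument reduces us to the rank one case of Lemma~\ref{lem:divisor}. So $Q$ is a projective bundle over $Q^\circ\times\PP^n$.

If $\kappa=1$, then the subscheme defined by $\cG$ is smooth. For $c=1$, it is a family of linear spaces over $Q^\circ$. For $c\ge2$, we have $t=1$, and Lemmas~\ref{lem:cohom} and~\ref{lem:divisor} show that $Q^\circ$ parametrizes degree $c$ hypersurfaces in $s$-planes. The universal subscheme is then a projective bundle over the variety of $s$-planes with a marked point. In both cases, $Q$ is the blow-up of a smooth scheme along a smooth centre.
\end{proof}

\section{Classifying Smooth Nested Hilbert and Quot Schemes}

We now extend the notation of the introduction to split bundles. Put $\tau_{k+1}:=(0,\varnothing)$. For $1\le i\le k$, the pair $(\tau_i,\tau_{i+1})$ is \emph{\bfseries step} $i$ of the chain. We attach the following data to it.
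\begin{itemize}
\item If $\kappa_i=\kappa_{i+1}$, define $\alpha,m,d,\beta$ by \eqref{eq:step}, and set $e:=d$. The step is \emph{\bfseries linear} if $d=1$. Put $(n_i,r_i):=(m-1,1)$ if it is linear, and $(n_i,r_i):=(m,1)$ otherwise.
\item If $\kappa_i>\kappa_{i+1}$, put $\alpha:=\la i$ and write $\la{i+1}=(n^d,\beta)$, where $d\ge0$ and $\beta$ has no part equal to $n$. Set $e:=d+a_{\kappa_{i+1}}-a_{\kappa_i}$, or $e:=0$ if $i=k$. The step is \emph{\bfseries linear} if $d=0$. Put $n_i:=n$. Put $r_i:=\kappa_i-\kappa_{i+1}$ if the step is linear, and $r_i:=\kappa_i-\kappa_{i+1}+1$ otherwise.
\end{itemize}
Define $\sigma$, $\rho$, and smallness from $n_i$ as before, and let $q$ be the number of indices $1\le h<i$ with $\tau_h>(\kappa_i,\sigma)$.

\begin{theorem}\label{thm:quot}
Let $n\ge2$ or $r=1$. The scheme $Q(\tau_1,\dots,\tau_k)$ is smooth if and only if every step satisfies one of the following conditions:
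\begin{enumerate}
\item $\alpha=\varnothing$;
\item $\alpha$ is nonempty and unpointed, and $e<0$ or $\beta<\alpha^{[e]}$;
\item $\alpha$ is pointed, $\beta=\varnothing$, the step is linear or $e\ge\ell(\alpha)-1$, and
\begin{itemize}
\item if $r_i=1$, then one of (a), (b), (c) in Theorem~\ref{thm:main} holds;
\item if $r_i\ge2$, then $\la i=(n^c,1)$ for some $c\ge0$, and $\tau_{i-1}=(\kappa_i,(n^c))$ if $\tau_i$ is exceptional.
\end{itemize}
\end{enumerate}
When it is smooth, it is irreducible.
\end{theorem}
\begin{proof}
Call a step \emph{good} if it satisfies one of the conditions. Whether step $i$ is good depends only on $\tau_1,\dots,\tau_{i+1}$. A step with $\alpha$ unpointed and $\beta=\varnothing$ is always good. In particular, the last step is good whenever $\tau_k$ is unpointed.

We use induction on $n+r+k+\sum_i\ell(\la i)$. The case $k=0$ is trivial. If $n=r=1$, then $Q$ is a product of projective spaces. All steps are then good, since $\alpha=\varnothing$ for $i<k$, and $\rho=\varnothing$ for $i=k$. So let $n\ge2$. Every construction used below preserves irreducibility, so we only track smoothness.

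\smallskip\noindent\textbf{Case 1: $\tau_k\ge\delta$, and either $i<k$ or $\nu\neq\varnothing$,} in the notation of Proposition~\ref{prop:split}.
The two factors in that proposition come from smaller chains. The steps before $i-1$ are steps of the first factor, whose last step is good.

Step $i-1$ has $\alpha=\lambda$ and $\beta=\nu$, and the corresponding step of the first factor differs only in having $\beta=\varnothing$. So step $i-1$ is good if and only if that step is good and the hypothesis of Proposition~\ref{prop:split} holds. (If $i=1$, there is no such step, and the hypothesis holds because $\lambda=\varnothing$.)

The steps $h\geq i$ correspond to the steps of the second factor. The one exception is step $i$ when $\nu=\varnothing$, which has $\alpha=\varnothing$ and is good. Deleting the common parts $n^d$ does not change whether these steps are good. In particular $q$ is unchanged, because $(1,\sigma)\ge(1,(n^d))>\tau_{i-1}$. The claim now follows from Proposition~\ref{prop:split} and induction.

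\smallskip\noindent\textbf{Case 2: $\tau_k=(1,(n^d))\ge\delta>\tau_{k-1}$.}
The last step is good. If $k=1$, then $Q$ is a projective space, so let $k\ge2$.

If $\tau_k=\delta$, then step $k-1$ is linear. Steps $1,\dots,k-1$ impose exactly the conditions attached to $Q^\downarrow(\tau_1,\dots,\tau_{k-1})$. Indeed, lowering merely renumbers the $a_j$ and $\kappa_h$ when $r\geq2$, and the last step of the lowered chain has the same $\alpha$, $n_{k-1}$, and $r_{k-1}$ as step $k-1$. So Proposition~\ref{prop:line}(ii) applies.

If $\tau_k>\delta$, then step $k-1$ is not linear. It has the same $\alpha$, $n_{k-1}$, and $r_{k-1}$ as the last step of $(\tau_1,\dots,\tau_{k-1})$. So it is good if and only if that last step is good, and either $\alpha$ is unpointed or $e\ge\ell(\alpha)-1$. Now use Proposition~\ref{prop:line}(i) and (iii).

\smallskip\noindent\textbf{Case 3: $\tau_k<\delta$ is unpointed.}
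By Proposition~\ref{prop:line}, the scheme $Q(\tau_1,\dots,\tau_k,\delta)$ is both a projective bundle over $Q$ and a locally trivial fibration with fibre $Q^\downarrow(\tau_1,\dots,\tau_k)$. Thus $Q$ is smooth if and only if the lowered scheme is. The two chains have the same conditions at steps before $k$, and both last steps are good.

\smallskip\noindent\textbf{Case 4: $\tau_k<\delta$ is pointed.}
Suppose first that the chain consists of finite subschemes. All steps but the last have $\alpha=\varnothing$, and the last has $\rho=\la k$ and $q=k-1$. The claim is then Theorem~\ref{thm:known}(i) together with Proposition~\ref{prop:cheah}.

Otherwise, the last step is good exactly when condition (i) or (ii) of Proposition~\ref{prop:point} holds, so we may assume that it does. If $k=1$, then the chain of $Q^\circ$ is empty or has a single good step. If $\tau_{k-1}=\tau^\circ$, then step $k-1$ has $\alpha=\varnothing$. If $k\geq2$ and $\tau_{k-1}<\tau^\circ$, then step $k-1$ has $\beta=(1)$. It is good precisely when $\tau_{k-1}$ is unpointed, because $(1)<\alpha^{[e]}$ for every nonempty unpointed $\alpha$.

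When $\tau_{k-1}$ is unpointed, the steps of $Q^\circ$ from $k-1$ onward are good, and its earlier steps are those of $Q$. Proposition~\ref{prop:point} and induction complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=1$ in Theorem~\ref{thm:quot}. The last step is linear with $\alpha=\la k$, $\beta=\varnothing$, and $n_k=n$. These are the data produced by the convention $\la{k+1}=(n+1)$.
\end{proof}

\begin{example}\label{eg:one}
Consider the partitions $(2^c)<(3,2)$ in $\PP^3$. They describe a plane curve of degree $c$ inside the union of a plane and a line. Both Hilbert schemes are smooth, but the nested scheme is smooth only when $c\ge3$. For $c=1$, the smaller line can either lie in the plane or coincide with the other line. Both components pass through the lexicographic flag, so the theorem of Reeves--Stillman \cite{RS} does not extend to flags.

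In the other direction, $\Hilb^{3t+1}(\PP^3)$ is singular, while the chain $(2,2,2)<(2,2,2,1)$ gives a smooth scheme by (iii)(c).
\end{example}

\begin{example}
Let $n,d\ge2$. The scheme of pairs consisting of $j$ points on a degree $d$ hypersurface in $\PP^n$ is smooth if and only if $j\le d+1$ and either $n=2$ or $j\le3$.
\end{example}

\begin{remark}
The conditions in Theorem~\ref{thm:quot} are numerical, so smoothness does not depend on the characteristic. The theorem does not cover bundles of higher rank on $\PP^1$, where Lemma~\ref{lem:cohom} fails. For $k=1$, that case is settled in \cite[Theorem~E]{Ram}.
\end{remark}

\end{document}
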